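\documentclass{amsart}

\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage{amssymb}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\led}{\leq^{\mathbf{d}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\mon}{\mathrm{m}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\numberwithin{equation}{section}

\keywords{distance, hemimetric, chain, complete, C*-algebra, semicontinuity}
\subjclass[2020]{06A06, 46L05, 54E50, 03E75}

\title{Yoneda Completeness and Monotone Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce Yoneda completeness to convergence of Cauchy sequences and existence of supremums of well-ordered chains. This removes separability from Bice's characterization by metric and directed completeness, answering his question. We also solve the Akemann-Pedersen problem behind that question: strongly lower semicontinuous elements over a C*-algebra are monotone limits from the algebra when its density is at most $\aleph_1$, but need not be when it is $\aleph_2$.
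\end{abstract}

\maketitle

\section*{Motivation}

Complete metric spaces and directed complete posets are both instances of the Yoneda complete spaces of \cite{Wagner1997} and \cite{Bonsangue1998}. The main result of \cite{Bice2017}, its Corollary 3, recovers Yoneda completeness from these two ingredients in four situations. For distances obtained by composing a metric with an order, it requires either separability or a stronger, approximate form of directed completeness, and \cite{Bice2017} Question 1 asks if this is necessary. The sequels \cite{Bice2016} and \cite{Bice2019} develop these ideas for ordered Banach spaces and for Smyth completeness. Our first aim is to show that neither requirement is needed. The reason is that, in every distance space, the step from sequences to nets only involves supremums of chains.

The question was prompted by a problem from \cite{AkemannPedersen1973}. For a C*-algebra $A$, let $A_\sa^\mon$ be the set of limits in $A^{**}$ of bounded increasing nets in $A_\sa$. The elements of its norm closure are called \emph{strongly lower semicontinuous}, and the problem is whether taking the closure adds anything. It does not when $A$ is unital, by \cite{AkemannPedersen1973}, or separable, by \cite{Brown1988} Corollary 3.25. For $\sigma$-unital $A$, \cite{Brown2014} Corollary 6 shows that a strongly lower semicontinuous $h$ lies in $A_\sa^\mon$ provided $h\geq a+\delta1$ for some $a\in A_\sa$ and $\delta>0$. The general case is recorded as open in \cite{Brown2014} and \cite{Bice2016}, and we know of no later progress. Our second aim is to show that $A_\sa^\mon$ need not be closed, and that the least density character at which this happens is exactly $\aleph_2$.

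\section*{Outline}

Section \ref{P} fixes notation and the interpolation conditions we use. In Section \ref{C} we first characterize Yoneda completeness with no side conditions, in Theorem \ref{chains}, and then turn Cauchy sequences into increasing ones. The results are gathered in Corollary \ref{main}, which strengthens all four parts of \cite{Bice2017} Corollary 3. Corollary \ref{question} and the example after it answer \cite{Bice2017} Question 1.

In Section \ref{M} we ask when a whole Cauchy net can be replaced by an increasing net. Theorem \ref{aleph1} does this for density at most $\aleph_1$, and Theorem \ref{yes} applies it to C*-algebras. Theorem \ref{no} gives two counterexamples to the Akemann-Pedersen problem, one of density $\aleph_2$ and one that is $\sigma$-unital. We work in ZFC.

\section{Preliminaries}\label{P}

We follow the notation of \cite{Bice2017} and quote its results by their numbers in the arXiv version. Throughout,
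\[\textbf{$\dd$ and $\ee$ are distances on $X$,}\]
i.e. functions $X\times X\rightarrow[0,\infty]$ satisfying the triangle inequality.

\subsection{Distances}
Write $x\led y$ when $\dd(x,y)=0$, and let $(a\led)=\{x\in X:a\led x\}$. The relation $\led$ is transitive, and $\dd$ is a \emph{hemimetric} when it is also reflexive. Put
\begin{gather*}
x\dd=\dd(x,\cdot),\qquad\dd x=\dd(\cdot,x),\qquad\dd^\op(x,y)=\dd(y,x),\qquad\dd^\vee=\max(\dd,\dd^\op),\\
(\dd\circ\ee)(x,y)=\inf_{z\in X}(\dd(x,z)+\ee(z,y)).
\end{gather*}
A relation is regarded as the function that is $0$ on related pairs and $\infty$ elsewhere. For example, $(\ee\circ\mathbin{\led})(x,y)=\inf\{\ee(x,z):z\led y\}$. For $[0,\infty]$-valued functions on a common domain,
\[f\precapprox g\quad\Leftrightarrow\quad\forall\epsilon>0\ \exists\delta>0\ \forall p\ (g(p)<\delta\Rightarrow f(p)<\epsilon).\]

We say that $x$ \emph{represents} $\phi:X\rightarrow[0,\infty]$ if $x\dd=\phi$ and $x\led x$. If $x$ and $y$ represent $\phi$ and $\psi$ then evaluating at $y$ shows that, for $\epsilon\geq0$,
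\begin{equation}\label{rep}
\phi\leq\psi+\epsilon\quad\Rightarrow\quad\dd(x,y)\leq\epsilon.
\end{equation}

\subsection{Nets}
Nets are indexed by non-empty sets $\Lambda$ with a transitive relation $\prec$ for which any two elements have a common upper bound. On $\mathbb{N}=\{1,2,\ldots\}$ and on ordinals we use $<$. Given a net $(x_\lambda)$ in $X$, let
\[r_\lambda=\sup_{\lambda\prec\mu}\dd(x_\lambda,x_\mu).\]
The net is \emph{$\dd$-Cauchy} if $r_\lambda\rightarrow0$, and \emph{increasing} if every $r_\lambda$ is $0$. For $\lambda\prec\mu$ we have $x_\lambda\dd\leq r_\lambda+x_\mu\dd$ and $\dd x_\mu\leq\dd x_\lambda+r_\lambda$. So for a $\dd$-Cauchy net the pointwise limits
\[(x_\lambda)\dd=\lim_\lambda x_\lambda\dd\qquad\text{and}\qquad\dd(x_\lambda)=\lim_\lambda\dd x_\lambda\]
exist and, whenever $r_\lambda\leq s_\lambda<\infty$ and $s_\lambda\rightarrow0$,
\begin{equation}\label{sup}
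(x_\lambda)\dd=\sup_\lambda(x_\lambda\dd-s_\lambda)_+.
\end{equation}
Passing to a subsequence of a $\dd$-Cauchy sequence leaves these limits unchanged, and lets us make $\dd(x_n,x_{n+1})<\delta_n$ for any prescribed $\delta_n>0$.

\begin{dfn}
A \emph{limit} of a $\dd$-Cauchy net $(x_\lambda)$ is a point representing $(x_\lambda)\dd$. We call $X$ \emph{$\dd$-complete}, or \emph{Yoneda complete}, if all $\dd$-Cauchy nets have limits.
\end{dfn}

By \cite{Bice2017} (1.6), these are the double hole limits used there. When $\ee=\ee^\op$, $x$ is a limit of an $\ee$-Cauchy net exactly when $\ee(x_\lambda,x)\rightarrow0$, so $\ee$-completeness has its usual meaning.

\subsection{Supremums}
For $Y\subseteq X$, let $Y\dd=\sup_{y\in Y}y\dd$ and $\dd Y=\inf_{y\in Y}\dd y$. A \emph{$\dd$-supremum} of $Y$ is a point representing $Y\dd$. We call $Y$ \emph{$\led$-directed} if it is non-empty and any two of its elements have a $\led$-upper bound in $Y$. We call $X$ \emph{$\led$-$\dd$-complete} if all such $Y$ have $\dd$-supremums. The range of an increasing net is $\led$-directed and, by \eqref{sup}, its $\dd$-supremums are the limits of the net.

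\begin{dfn}
For an infinite regular cardinal $\kappa$, $X$ is \emph{$\kappa$-chain complete} if every increasing net $(y_\alpha)_{\alpha<\kappa}$ has a $\dd$-supremum. If this holds for all such $\kappa$ then $X$ is \emph{chain complete}.
\end{dfn}

The stronger notion of \emph{$\dd$-$\dd$-completeness} in \cite{Bice2017} asks for $\dd$-supremums of all non-empty $Y$ such that $\inf_{y\in Y}F\dd(y)=0$ for each finite $F\subseteq Y$. Clearly
\[\text{$\dd$-$\dd$-complete}\quad\Rightarrow\quad\text{$\led$-$\dd$-complete}\quad\Rightarrow\quad\text{chain complete}.\]

\subsection{Interpolation}
We use three conditions. The first, written $\dd^\bullet\precapprox\mathbf{I}$ in \cite{Bice2017}, says that
\begin{equation}\label{bullet}
\forall\epsilon>0\ \exists\delta>0\ \forall x\ \exists y\ \big(\dd(x,y)<\epsilon\ \text{ and }\ \forall z\ (\dd(x,z)<\delta\Rightarrow y\led z)\big).
\end{equation}

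The second says that, for every $\epsilon>0$, there is $r\in(0,\epsilon]$ such that each $s\in(0,r)$ admits $t\in(0,r)$ for which, for all $w,x,y\in X$,
\begin{equation}\label{up}
\dd(w,y),\dd(x,y)<s\quad\Rightarrow\quad\exists z\ \big(x\led z,\ \ \dd(z,y)<t,\ \ \dd(w,z)<\epsilon\big).
\end{equation}
We refer to this whole statement as \eqref{up}. It holds with $r=\epsilon$ and $t=s$ if all open lower balls $\{x:\dd(x,y)<s\}$ are $\led$-directed or empty, as they are under the hypothesis $\dd_\mathbf{F}\leq\mathbf{I}$ of \cite{Bice2017}. It also holds if $\mathbin{\led}\circ\dd^\vee\leq\dd$, taking $r=\epsilon/2$ and $t=s$. The latter covers $\dd(x,y)=(x_1-y_1)_++(x_2-y_2)_+$ on $[0,1]^2$, where no small lower ball about $0$ is directed.

The third is a condition on subsets.

\begin{dfn}
We say $W\subseteq X$ \emph{interpolates} if $\ee\circ\mathbin{\led}\precapprox\dd$ holds within $W$, i.e. for every $\epsilon>0$ there is $\delta>0$ such that, for all $x,y\in W$,
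\[\dd(x,y)<\delta\quad\Rightarrow\quad\exists z\in W\ \big(\ee(x,z)<\epsilon\ \text{ and }\ z\led y\big).\]
\end{dfn}

The corresponding hypothesis in \cite{Bice2017} is phrased using the smaller function
\[(\ee\circ\Phi^\dd)(x,y)=\sup_{\eta>0}\ \inf\{\ee(x,z):\dd(z,y)<\eta\}.\]
The next fact is part of \cite{Bice2017} Theorem 3. We include the short argument.

\begin{prp}\label{Phi}
If $X$ is $\ee$-complete and $\ee\circ\Phi^\dd\precapprox\dd\precapprox\ee=\ee^\op$ then $X$ interpolates.
\end{prp}

\begin{proof}
Given $\epsilon>0$, take $\delta_n\downarrow0$ such that $\dd<\delta_n$ implies $\ee\circ\Phi^\dd<2^{-n}\epsilon$. If $\dd(x,y)<\delta_1$, start from $z_1=x$ and choose $z_{n+1}$ with $\ee(z_n,z_{n+1})<2^{-n}\epsilon$ and $\dd(z_{n+1},y)<\delta_{n+1}$. The $\ee$-limit $z$ of $(z_n)$ satisfies $\ee(x,z)\leq\epsilon$ and $\dd(z,y)\leq\dd(z,z_n)+\delta_n\rightarrow0$.
\end{proof}

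\section{Cauchy Nets}\label{C}

We begin with a result that needs no interpolation. For posets it is the theorem that chain completeness implies directed completeness, and our induction follows the classical proof of that theorem in \cite{Iwamura1944} and \cite{Markowsky1976}. For $T_1$ quasimetrics, where all chains are trivial, it is the known fact recorded in \cite{RomagueraValero2016} Lemma 3. For hemimetrics one could also reach it by combining \cite{Markowsky1976} with the formal ball theorem of \cite{KostanekWaszkiewicz2011}.

\begin{thm}\label{chains}
$X$ is $\dd$-complete if and only if every $\dd$-Cauchy sequence has a limit and $X$ is $\kappa$-chain complete for every uncountable regular $\kappa$.
\end{thm}

\begin{proof}
Both conditions are necessary, as increasing nets are $\dd$-Cauchy. Conversely, assume both. Then $X$ is also $\omega$-chain complete. Let $(x_\lambda)_{\lambda\in\Lambda}$ be $\dd$-Cauchy and pass to a tail on which $r_\lambda<\infty$. Fix $\lambda_n\in\Lambda$ such that $r_\lambda<1/n$ for all $\lambda\succ\lambda_n$, and fix $u:\Lambda\times\Lambda\rightarrow\Lambda$ with $\lambda,\mu\prec u(\lambda,\mu)$.

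For $S\subseteq\Lambda$, let $\langle S\rangle$ be the closure of $S\cup\{\lambda_n:n\in\mathbb{N}\}$ under $u$. Then $\langle S\rangle$ is directed and $r_\lambda\rightarrow0$ along $\langle S\rangle$. Thus $(x_\lambda)_{\lambda\in\langle S\rangle}$ is $\dd$-Cauchy and \eqref{sup} yields
\[\phi_S:=\lim_{\lambda\in\langle S\rangle}x_\lambda\dd=\sup_{\lambda\in\langle S\rangle}(x_\lambda\dd-r_\lambda)_+.\]
Here $r_\lambda$ is always computed in $\Lambda$, so $S\subseteq S'$ implies $\phi_S\leq\phi_{S'}$. We show by induction on $|S|$ that every $\phi_S$ is represented. The case $S=\Lambda$ proves the theorem.

If $S$ is countable then so is $\langle S\rangle$, which therefore has a cofinal sequence $\mu_1\prec\mu_2\prec\cdots$. The sequence $(x_{\mu_n})$ is $\dd$-Cauchy and its limit represents $\phi_S$.

If $S$ is uncountable, let $\kappa$ be the cofinality of $|S|$ and write $S$ as an increasing union of sets $(S_\alpha)_{\alpha<\kappa}$ with $|S_\alpha|<|S|$. As $u$ is binary, $\langle S\rangle=\bigcup_\alpha\langle S_\alpha\rangle$ and hence $\phi_S=\sup_\alpha\phi_{S_\alpha}$. By induction some $y_\alpha$ represents $\phi_{S_\alpha}$, and $(y_\alpha)$ is increasing by \eqref{rep}. Its $\dd$-supremum represents $\sup_\alpha y_\alpha\dd=\phi_S$.
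\end{proof}

No $\kappa$ can be left out here, since the poset $\kappa$ satisfies all the other conditions.

It remains to deal with sequences. When every $W_n$ is $X$, the following is essentially the last part of the proof of \cite{Bice2017} Theorem 3. Letting $W_n$ vary will be important in Section \ref{M}.

\begin{thm}\label{lower}
Assume $X$ is $\ee$-complete and $\dd\precapprox\ee=\ee^\op$. Let $W_1\supseteq W_2\supseteq\cdots$ be $\ee$-closed sets that interpolate, and let $(x_n)$ be $\dd$-Cauchy with $x_n\in W_n$. Then there are a subsequence $(x_{k_n})$ and an increasing sequence $(y_n)$ with
\[y_n\in W_n\qquad\text{and}\qquad\ee(x_{k_n},y_n)\rightarrow0.\]
\end{thm}

\begin{proof}
Call $(w_1,\ldots,w_m)$ an \emph{$m$-chain} if $w_n\in W_n$ for $n\leq m$ and $w_n\led w_{n+1}$ for $n<m$. We claim that, for each $m$, there is $\delta_m>0$ with the following property. If $(w_1,\ldots,w_m)$ is an $m$-chain, $y\in W_{m+1}$ and $\dd(w_m,y)<\delta_m$, then there is an $(m+1)$-chain $(w'_1,\ldots,w'_m,y)$ with $\ee(w_n,w'_n)<2^{-m}$ for all $n\leq m$.

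Indeed, set $\theta_1=2^{-m}$. Given $\theta_n$, let $\eta_n>0$ witness that $W_n$ interpolates for $\epsilon=\theta_n$, and take $\theta_{n+1}\in(0,2^{-m}]$ such that $\ee<\theta_{n+1}$ implies $\dd<\eta_n$. Let $\delta_m=\eta_m$. Now put $w'_{m+1}=y$ and work downwards from $n=m$. If $w'_{n+1}\in W_{n+1}\subseteq W_n$ and $\dd(w_n,w'_{n+1})<\eta_n$, interpolation gives $w'_n\in W_n$ with $w'_n\led w'_{n+1}$ and $\ee(w_n,w'_n)<\theta_n$. If $n>1$ then $\dd(w_{n-1},w'_n)\leq\dd(w_n,w'_n)<\eta_{n-1}$, so we can continue. This proves the claim.

Choose a subsequence with $\dd(x_{k_m},x_{k_{m+1}})<\delta_m$, noting that $x_{k_m}\in W_m$. Applying the claim repeatedly gives $m$-chains $(w^m_1,\ldots,w^m_m)$ with
\[w^m_m=x_{k_m}\qquad\text{and}\qquad\ee(w^m_n,w^{m+1}_n)<2^{-m}\quad(n\leq m).\]
So $(w^m_n)_{m\geq n}$ has an $\ee$-limit $y_n\in W_n$, and $\ee(x_{k_n},y_n)\leq2^{1-n}$. As $\dd\precapprox\ee=\ee^\op$,
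\[\dd(y_n,y_{n+1})\leq\dd(y_n,w^m_n)+\dd(w^m_{n+1},y_{n+1})\rightarrow0\qquad(m\rightarrow\infty).\qedhere\]
\end{proof}

Under \eqref{up} we move points up rather than down, at the cost of a small error. The argument is a sequential version of the one for \cite{Bice2017} Theorem 2.

\begin{thm}\label{upper}
If \eqref{up} holds then, for every $\dd$-Cauchy sequence $(x_n)$ and $\epsilon>0$, there is an increasing sequence $(y_n)$ with
\[(x_n)\dd\leq(y_n)\dd+\epsilon\qquad\text{and}\qquad(y_n)\dd\leq(x_n)\dd+\epsilon.\]
\end{thm}

\begin{proof}
Take $r$ as in \eqref{up} and let $t_0=0$. Recursively pick $s_n\in(t_{n-1},r)$ and let $t_n\in(0,r)$ correspond to $s_n$ in \eqref{up}. Pass to a subsequence with $\dd(x_n,x_{n+1})<s_n-t_{n-1}$.

Let $y_1=x_1$, so $\dd(y_1,x_2)<s_1$. Given $y_n$ with $\dd(y_n,x_{n+1})<s_n$, apply \eqref{up} to $w=x_n$, $x=y_n$ and $y=x_{n+1}$. This gives $y_{n+1}$ with
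\[y_n\led y_{n+1},\qquad\dd(y_{n+1},x_{n+1})<t_n\qquad\text{and}\qquad\dd(x_n,y_{n+1})<\epsilon.\]
Then $\dd(y_{n+1},x_{n+2})<s_{n+1}$, so the recursion continues. For all $n$ we have $x_n\dd\leq y_{n+1}\dd+\epsilon$ and $y_n\dd\leq x_{n+1}\dd+\epsilon$, and the result follows on taking limits.
\end{proof}

\begin{cor}\label{main}
Under any one of the following assumptions,
\[X\text{ is $\dd$-complete}\qquad\Leftrightarrow\qquad X\text{ is chain complete}.\]
\begin{enumerate}
\item\label{m1} $\dd^\bullet\precapprox\mathbf{I}$.
\item\label{m2} $X$ is $\dd^\vee$-complete and \eqref{up} holds.
\item\label{m3} $X$ is $\ee$-complete and $\ee\circ\Phi^\dd\precapprox\dd\precapprox\ee=\ee^\op$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{chains}, it suffices to find a limit for each $\dd$-Cauchy sequence $(x_n)$, assuming that increasing sequences have limits.
\begin{itemize}
\item[\eqref{m1}] We argue as in \cite{Bice2017} Theorem 1. Let $\delta_0=1$ and let $\delta_n\leq\delta_{n-1}/2$ witness \eqref{bullet} for $\epsilon=\delta_{n-1}/2$. Pass to a subsequence with $\dd(x_n,x_{n+1})<\delta_n/2$. Take $y_n$ such that $\dd(x_n,y_n)<\delta_{n-1}/2$ and $y_n\led z$ whenever $\dd(x_n,z)<\delta_n$. As $\dd(x_n,y_{n+1})<\delta_n$, we get $y_n\led y_{n+1}$, and likewise $y_n\led x_{n+1}$. Thus $(y_n)$ is increasing and $(y_n)\dd=(x_n)\dd$.

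\item[\eqref{m2}] Let $z_k$ be a limit of the sequence given by Theorem \ref{upper} for $\epsilon=1/k$. Then $z_k\dd\rightarrow(x_n)\dd$ pointwise, and $\dd^\vee(z_k,z_l)\leq1/k+1/l$ by \eqref{rep}. Take $z$ with $\dd^\vee(z_k,z)\rightarrow0$. Then $z\led z$ and $z\dd=\lim z_k\dd=(x_n)\dd$.

\item[\eqref{m3}] By Proposition \ref{Phi}, Theorem \ref{lower} applies with $W_n=X$. It gives increasing $(y_n)$ with $\dd^\vee(x_{k_n},y_n)\rightarrow0$, and hence $(y_n)\dd=(x_n)\dd$.\qedhere
\end{itemize}
\end{proof}

Compare this with \cite{Bice2017} Corollary 3. In each case directed sets have been replaced by well-ordered chains, and in \eqref{m2} the lower balls no longer need to be directed. Most importantly, \eqref{m3} contains both the third part of that result, which assumes $\dd$-$\dd$-completeness, and the fourth, which assumes $\ee$-separability. In particular, \cite{Bice2017} Question 1 has a positive answer for hemimetrics.

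\begin{cor}\label{question}
If $\dd$ is a hemimetric and $\dd=\ee\circ\mathbin{\led}$ for a metric $\ee$ then
\[\text{$\led$-$\dd$-complete}\quad\text{and}\quad\text{$\ee$-complete}\qquad\Rightarrow\qquad\text{$\dd$-complete}.\]
\end{cor}

\begin{proof}
Reflexivity gives $\ee\circ\mathbin{\led}\leq\ee$, so $\ee\circ\Phi^\dd\leq\dd\leq\ee$ and Corollary \ref{main} \eqref{m3} applies.
\end{proof}

Reflexivity was only used to get $\dd\precapprox\ee$. This is implicit in \cite{Bice2017}, where it is part of an assumption described as weaker than $\dd=\ee\circ\mathbin{\led}$. Without it the implication fails for a simple reason. Let $X$ consist of distinct points $x_n,y_n$, for $n\in\mathbb{N}$, with the complete metric in which $\ee(x_n,y_n)=2^{-n}$ and all other pairs of distinct points are at distance $1$. Let $\sqsubset$ consist of the pairs $(y_n,x_m)$ with $n<m$, and put $\dd=\ee\circ\mathbin{\sqsubset}$, so that $\led$ is $\sqsubset$. If $\dd(a,b)+\dd(b,c)$ is finite then $\dd(a,c)\leq1$. If it is less than $1$ then $a\in\{x_n,y_n\}$, $b=x_m$ and $c=x_k$ with $n<m<k$, so $\dd(a,c)=\dd(a,b)$. Thus $\dd$ is a distance. There are no $\led$-directed sets, so $X$ is $\led$-$\dd$-complete. But $(x_n)$ is $\dd$-Cauchy and has no limit, since no $x$ satisfies $x\led x$.

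\section{Monotone Limits}\label{M}

The proof of Corollary \ref{main} reaches a limit by taking supremums repeatedly. The Akemann-Pedersen problem asks for more, namely a single increasing net inside the original, incomplete space.

\subsection{Directed subsets}
Under the hypotheses of Proposition \ref{Phi}, \cite{Bice2017} Theorem 3 provides such a net when $X$ is $\ee$-separable. With some further interpolation we can go one cardinal higher.

\begin{thm}\label{aleph1}
Assume that
\begin{enumerate}
\item\label{a1} $X$ is $\ee$-complete and $\mathbin{\led}\circ\ee\precapprox\dd\precapprox\ee=\ee^\op$.
\item\label{a2} $X$ interpolates, as does $(a\led)$ for each $a\in X$.
\item\label{a3} $X$ has an $\ee$-dense subset of cardinality at most $\aleph_1$.
\end{enumerate}
Then for every $\dd$-Cauchy net $(x_\lambda)$ there is $\led$-directed $Y\subseteq X$ with
\[Y\dd=(x_\lambda)\dd\qquad\text{and}\qquad\dd Y=\dd(x_\lambda).\]
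Moreover, $Y$ can be chosen to contain any given $a$ with $\dd(a,x_\lambda)\rightarrow0$.
\end{thm}

\begin{proof}
By density and symmetry, $\ee(x,x)=0$ for all $x$. So $\ee$ is a pseudometric, $\dd$ is a hemimetric, and every subset of $X$ has density at most $\aleph_1$. Let $\psi=\dd(x_\lambda)$ and $Z=\{x\in X:\psi(x)=0\}$. Note that
\[\psi(x)\leq\dd(x,y)+\psi(y)\qquad\text{and}\qquad\psi(x_\lambda)\leq r_\lambda.\]

We claim that, if $\lambda\in\Lambda$ and $C\subseteq Z$ is either empty or countable and $\led$-directed, then there is a countable $\led$-directed $C'$ with
\begin{equation}\label{step}
C\subseteq C'\subseteq Z\qquad\text{and}\qquad\dd C'(x_\lambda)\leq r_\lambda.
\end{equation}
If $C$ is empty, let $W_n=X$. Otherwise take an increasing cofinal sequence $(a_n)$ in $C$ and let $W_n=(a_n\led)$. These sets decrease and interpolate, and they are $\ee$-closed because $\dd\precapprox\ee$. In the second case $\lim_\mu\dd(a_n,x_\mu)=0$, so $\mathbin{\led}\circ\ee\precapprox\dd$ shows that the $\ee$-distance from $W_n$ to $x_\mu$ tends to $0$ with $\mu$. In either case we can therefore choose $\lambda\prec\mu_1\prec\mu_2\prec\cdots$ and $w_n\in W_n$ with
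\[r_{\mu_n}<1/n\qquad\text{and}\qquad\ee(w_n,x_{\mu_n})<1/n.\]
Then $(w_n)$ is $\dd$-Cauchy. Theorem \ref{lower} gives increasing $(y_n)$ with $y_n\in W_n$, and a subsequence $(\nu_n)$ of $(\mu_n)$ with $\dd^\vee(x_{\nu_n},y_n)\rightarrow0$. As $m\rightarrow\infty$,
\begin{align*}
\psi(y_n)\leq\psi(y_m)&\leq\dd(y_m,x_{\nu_m})+r_{\nu_m}\rightarrow0,\\
\dd(x_\lambda,y_m)&\leq r_\lambda+\dd(x_{\nu_m},y_m)\rightarrow r_\lambda.
\end{align*}
Every element of $C$ lies below some $y_n$, so $C'=C\cup\{y_n:n\in\mathbb{N}\}$ is $\led$-directed and satisfies \eqref{step}. This proves the claim.

Now choose $(\lambda_\alpha)_{\alpha<\omega_1}$ such that, for each $n$, the set $\{x_{\lambda_\alpha}:r_{\lambda_\alpha}<1/n\}$ is $\ee$-dense in $\{x_\lambda:r_\lambda<1/n\}$. Let $C_0$ be $\emptyset$, or $\{a\}$ if $a$ is given. Obtain $C_{\alpha+1}$ by applying the claim to $\lambda_\alpha$ and $C_\alpha$, and take unions at limit ordinals. Each $C_\alpha$ with $\alpha<\omega_1$ is countable, so the recursion can be carried out, and $Y=\bigcup_\alpha C_\alpha\subseteq Z$ is $\led$-directed. By \eqref{step} and density, $\dd Y(x_\lambda)\leq1/n$ whenever $r_\lambda<1/n$. Thus
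\[\dd Y(x_\lambda)\rightarrow0\qquad\text{and}\qquad\dd(y,x_\lambda)\rightarrow0\quad(y\in Y).\]
The required equalities follow by taking limits in the inequalities below, where $y\in Y$.
\begin{align*}
y\dd&\leq\dd(y,x_\lambda)+x_\lambda\dd,&x_\lambda\dd&\leq\dd Y(x_\lambda)+Y\dd,\\
\dd x_\lambda&\leq\dd y+\dd(y,x_\lambda),&\dd Y&\leq\dd x_\lambda+\dd Y(x_\lambda).\qedhere
\end{align*}
\end{proof}

\subsection{C*-algebras}
From here on,
\[\textbf{$A$ is a C*-algebra},\qquad\dd(a,b)=\|(a-b)_+\|,\qquad\ee(a,b)=\|a-b\|,\]
for $a,b\in A_\sa$. Scalars are identified with multiples of the unit of $A^{**}$, and $\widetilde{A}=A+\mathbb{C}$. For $\delta\geq0$ we have $\dd(a,b)\leq\delta$ iff $a\leq b+\delta$, so $\led$ is the usual order. For $S\subseteq A_\sa$, $S^\mon$ denotes the set of supremums in $A^{**}$ of bounded directed subsets of $S$.

The estimates in the next proof are standard. Much finer interpolation results of this kind can be found in \cite{Brown1988} \S3.

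\begin{prp}\label{ball}
For any $M>0$, the ball $X=\{a\in A_\sa:\|a\|\leq M\}$ satisfies \eqref{a1} and \eqref{a2} of Theorem \ref{aleph1}.
\end{prp}

\begin{proof}
First we show that, for $b\in A_+$, $c\in\widetilde{A}_+$ and $\delta>0$,
\begin{equation}\label{cut}
b\leq c+\delta\quad\Rightarrow\quad\exists b'\in A\ \big(0\leq b'\leq c\ \text{ and }\ \|b-b'\|\leq2\sqrt{\delta\|b\|}\big).
\end{equation}
Let $g=c^{1/2}(c+\delta)^{-1/2}$ and $b'=gbg\leq g(c+\delta)g=c$. Then
\[\|(1-g)b^{1/2}\|^2=\|(1-g)b(1-g)\|\leq\|(c+\delta)^{1/2}-c^{1/2}\|^2\leq\delta,\]
and \eqref{cut} follows from $b-b'=(1-g)b+gb(1-g)$.

Suppose $a,x,y\in X$, $a\leq x,y$ and $\dd(x,y)<\delta$. Apply \eqref{cut} to $b=x-a$ and $c=y-a$. Then $z=a+b'$ satisfies $a\leq z\leq y$, so $z\in X$, and $\|x-z\|\leq2\sqrt{2M\delta}$. Thus $(a\led)$ interpolates.

Next suppose $a,x\in X$ and $\dd(a,x)<\delta$. For $b=(x-a)_+$ we have $\|a+b-x\|<\delta$, so \eqref{cut} applies with $c=M-a$. Then $z=a+b'$ satisfies $a\leq z\leq M$, so $z\in X$, and $\|x-z\|\leq\delta+2\sqrt{2M\delta}$. Thus $\mathbin{\led}\circ\ee\precapprox\dd$. Applying the order reversing isometry $x\mapsto-x$ shows that $X$ interpolates. Finally, $X$ is norm complete and $\dd\leq\ee$.
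\end{proof}

We need the following part of \cite{AkemannPedersen1973} Theorem 2.1 (see also \cite{Brown2018} Lemma 1.1 and Proposition 1.3, with $p=1$). Every strongly lower semicontinuous $h\in A^{**}$ is the $\sigma$-weak limit of an increasing net $(x_\lambda+t_\lambda)$, where $x_\lambda\in A_\sa$ and the $t_\lambda$ are real numbers increasing to $0$.

\begin{thm}\label{yes}
If $A$ has density at most $\aleph_1$ then every strongly lower semicontinuous $h\in A^{**}$ lies in $A_\sa^\mon$. If also $h\geq0$ then $h\in A_+^\mon$.
\end{thm}

\begin{proof}
Take $(x_\lambda+t_\lambda)$ as above. Passing to a tail, $(x_\lambda)$ lies in some ball $X$. For $\lambda\prec\mu$ we have $\dd(x_\lambda,x_\mu)\leq t_\mu-t_\lambda\leq|t_\lambda|$, so $(x_\lambda)$ is $\dd$-Cauchy. By Proposition \ref{ball} and Theorem \ref{aleph1}, there is directed $Y\subseteq X$ with $\dd Y=\dd(x_\lambda)$. Let $k$ be its supremum in $A^{**}$. For $y\in Y$ we have $\lim_\lambda\dd(y,x_\lambda)=\dd Y(y)=0$, so $y\leq h$. Thus $k\leq h$. Also $\dd Y(x_\lambda)=\lim_\mu\dd(x_\lambda,x_\mu)\leq|t_\lambda|$, so $x_\lambda+t_\lambda\leq k$. Thus $h=k\in A_\sa^\mon$.

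Now assume $h\geq0$. On the weak* compact set of positive functionals of norm at most $1$, the continuous functions $\varphi\mapsto\min(0,\varphi(x_\lambda)+t_\lambda)$ increase to $0$. By Dini's theorem they converge uniformly, so $\dd(0,x_\lambda)\rightarrow0$. We may therefore assume $0\in Y$, in which case $Y\cap A_+$ is directed with supremum $h$.
\end{proof}

\subsection{Counterexamples}
Two positive elements below a strongly lower semicontinuous $h$ can fail to have an upper bound in $A$ below $h$, even for convergent sequences of $2\times2$ matrices \textendash\, see \cite{Brown2014} Example (i). Theorem \ref{yes} shows that such pairs can be avoided up to density $\aleph_1$. We now spread an obstruction of this kind over an $\omega_1\times\omega_2$ grid, where a counting argument forces every candidate directed set to contain a bad pair. The counting is a simple case of the free set argument of \cite{Kuratowski1951}.

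\begin{thm}\label{no}
There are C*-algebras $A$ of both of the following kinds for which some norm limit of elements of $A_+^\mon$ is not in $A_\sa^\mon$.
\begin{enumerate}
\item\label{n1} $A$ has density $\aleph_2$ and is an ideal in $C(T,M_2)$, for compact Hausdorff $T$.
\item\label{n2} $A=C(T,\mathcal{K}(\ell^2))$, for compact Hausdorff $T$. In particular, $A$ is $\sigma$-unital.
\end{enumerate}
\end{thm}

\begin{proof}
We treat the two cases together. Let $H=\mathbb{C}^2$ in case \eqref{n1} and $H=\ell^2$ in case \eqref{n2}, and let $\mathcal{K}$ be the compact operators on $H$. Fix an orthonormal basis of $H$ and a vector $u$ in it. Let $V$ be the set of all sequences $(v_m)_{m\in\mathbb{N}}$ of basis vectors other than $u$. So $V$ is a singleton in case \eqref{n1}. Give $\Gamma=\omega_1\times V$, $\Delta=\omega_2$ and $\mathbb{N}$ the discrete topology, denote one point compactifications by $S^+=S\cup\{\infty\}$, and put
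\[T=\Gamma^+\times\Delta^+\times\mathbb{N}^+\qquad\text{and}\qquad E=\{\infty\}\times\{\infty\}\times\mathbb{N}^+.\]
In case \eqref{n1} let $A=\{a\in C(T,\mathcal{K}):a|_E=0\}$, which has density $\aleph_2$. In case \eqref{n2} let $A=C(T,\mathcal{K})$.

For $0\leq j\leq3$, let $T_j$ be the set of points with exactly $j$ infinite coordinates. Each $T_j$ is discrete and each $T_0\cup\cdots\cup T_j$ is open, so $C(T,\mathcal{K})$ has a finite composition series with subquotients $c_0(T_j,\mathcal{K})$. Hence its bidual is $\ell^\infty(T,\mathcal{B}(H))$. In case \eqref{n1}, $A^{**}$ consists of those bounded functions that vanish on $E$. In both cases, supremums of bounded directed sets are computed pointwise.

\smallskip
\emph{The element $h$.} For $\xi\in H$, let $[\xi]$ be the positive operator $\zeta\mapsto\langle\zeta,\xi\rangle\xi$. For $\alpha\in\Gamma$ with second coordinate $v\in V$ and for $m\in\mathbb{N}$, put
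\[p=[u]\qquad\text{and}\qquad p_{\alpha,m}=[u+v_m/m],\]
so $\|p_{\alpha,m}-p\|\leq3/m$. Define $h\in A^{**}$ by
\[h(\alpha,\beta,m)=\begin{cases}
p_{\alpha,m}+p&\text{if }\alpha,\beta,m\neq\infty,\\
p_{\alpha,m}&\text{if }\alpha,m\neq\infty\text{ and }\beta=\infty,\\
0&\text{if }\alpha=\beta=\infty,\\
p&\text{otherwise}.
\end{cases}\]
Define $h_N$ in the same way but with $p$ in place of $p_{\alpha,m}$ for all $m>N$. Then $\|h-h_N\|\leq3/N$. Writing $\chi$ for indicator functions,
\[h_N=\chi_Op+\chi_{O'}p+\sum_{\alpha\in\Gamma,\ m\leq N}\chi_{\{\alpha\}\times\Delta^+\times\{m\}}\,p_{\alpha,m},\]
where
\begin{align*}
O&=(\Gamma^+\times\Delta\times\mathbb{N}^+)\cup(\Gamma\times\Delta^+\times\{m:N<m\leq\infty\}),\\
O'&=\Gamma\times\Delta\times\{m:N<m<\infty\}.
\end{align*}
The sets $O$ and $O'$ are open, the sets $\{\alpha\}\times\Delta^+\times\{m\}$ are compact open, and all of them miss $E$. Replace $O$ and $O'$ by compact open subsets and the sum by finite partial sums. As $T$ is zero dimensional, this gives a directed subset of $A_+$ with supremum $h_N$. Thus $h_N\in A_+^\mon$.

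Suppose, for a contradiction, that some directed $D\subseteq A_\sa$ has supremum $h$. Let $\epsilon=1/6$. For a positive operator $q$ on $H$, write $|\zeta|_q=\langle q\zeta,\zeta\rangle^{1/2}$, which is a seminorm in $\zeta$.

\smallskip
\emph{A lower bound on $E$.} As $h$ vanishes on $E$, we can take $a\in D$ with
\[\langle a(\infty,\infty,\infty)u,u\rangle>-\epsilon^2.\]
For $m\in\mathbb{N}$, let $k_m=-a(\infty,\infty,m)\geq0$. There is $v\in V$ such that
\begin{equation}\label{k}
|u|_{k_m}<\epsilon\qquad\text{and}\qquad|mv_m|_{k_m}<\epsilon,\qquad\text{for all sufficiently large }m.
\end{equation}
Indeed, in case \eqref{n1} every $k_m$ is $0$. In case \eqref{n2} the first inequality follows from the continuity of $a$, and $v_m$ can be chosen to satisfy the second because $k_m$ is compact. Let $\Gamma_v=\omega_1\times\{v\}$.

\smallskip
\emph{The bad pair.} For all $\alpha\in\Gamma_v$ and $\beta\in\Delta$, we have $h(\alpha,\infty,\infty)=h(\infty,\beta,\infty)=p$. So we can choose $a_\alpha,b_\beta\in D$ above $a$ with
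\begin{equation}\label{near}
\langle a_\alpha(\alpha,\infty,\infty)u,u\rangle>1-\epsilon^2\qquad\text{and}\qquad\langle b_\beta(\infty,\beta,\infty)u,u\rangle>1-\epsilon^2.
\end{equation}
A continuous map from $\Gamma^+$ or $\Delta^+$ to a metric space, such as $C(\mathbb{N}^+,\mathcal{K})$, agrees with its value at $\infty$ outside a countable set. As $|\Gamma_v|=\aleph_1<|\Delta|$, we can fix $\beta\in\Delta$ such that
\begin{equation}\label{beta}
a(\infty,\beta,\cdot)=a(\infty,\infty,\cdot)\quad\text{and}\quad a_\alpha(\alpha,\beta,\cdot)=a_\alpha(\alpha,\infty,\cdot)\text{ for all }\alpha\in\Gamma_v.
\end{equation}
As $\Gamma_v$ is uncountable, we can then fix $\alpha\in\Gamma_v$ such that
\begin{equation}\label{alpha}
a(\alpha,\infty,\cdot)=a(\infty,\infty,\cdot)\quad\text{and}\quad b_\beta(\alpha,\beta,\cdot)=b_\beta(\infty,\beta,\cdot).
\end{equation}
Since $D$ is directed, there is $c\in A_\sa$ with $a_\alpha,b_\beta\leq c\leq h$.

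\smallskip
\emph{The contradiction.} For $m\in\mathbb{N}$, consider the positive operators
\begin{align*}
r&=(h-a_\alpha)(\alpha,\infty,m)=p_{\alpha,m}-a_\alpha(\alpha,\infty,m),\\
s&=(h-b_\beta)(\infty,\beta,m)=p-b_\beta(\infty,\beta,m),\\
t&=(h-c)(\alpha,\beta,m)=p_{\alpha,m}+p-c(\alpha,\beta,m).
\end{align*}
From $a\leq a_\alpha,b_\beta\leq c$, \eqref{beta} and \eqref{alpha}, we get
\begin{equation}\label{rst}
r\leq p_{\alpha,m}+k_m,\qquad s\leq p+k_m,\qquad t\leq r+p,\qquad t\leq s+p_{\alpha,m}.
\end{equation}
Note $|u|_p=|u|_{p_{\alpha,m}}=1$. So \eqref{near} and continuity give $|u|_r,|u|_s<\epsilon$ for all sufficiently large $m$. Take $m$ large enough for this and for \eqref{k}, and write $u=f+g$, where
\[f=mv_m\qquad\text{and}\qquad g=u-mv_m.\]
Then $f\perp u$ and $g\perp u+v_m/m$, so $|f|_p=|g|_{p_{\alpha,m}}=0$. Also $|f|_{k_m}<\epsilon$ and $|g|_{k_m}<2\epsilon$, by \eqref{k}. Now \eqref{rst} yields
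\begin{align*}
|f|_t&\leq|f|_r\leq|u|_r+|g|_r\leq|u|_r+|g|_{k_m}<3\epsilon,\\
|g|_t&\leq|g|_s\leq|u|_s+|f|_s\leq|u|_s+|f|_{k_m}<2\epsilon.
\end{align*}
Hence $|u|_t<5\epsilon$, which means $\langle c(\alpha,\beta,m)u,u\rangle=2-|u|_t^2>2-25/36$. Letting $m\rightarrow\infty$ and using the continuity of $c$, we obtain
\[\langle c(\alpha,\beta,\infty)u,u\rangle>1=\langle h(\alpha,\beta,\infty)u,u\rangle.\]
This contradicts $c\leq h$, so $h\notin A_\sa^\mon$.
\end{proof}

The proof of Theorem \ref{yes} used the density of $A$ only through Theorem \ref{aleph1}. So case \eqref{n1} shows that $\aleph_1$ cannot be raised in either result. By Proposition \ref{ball}, it also shows that separability cannot simply be dropped from \cite{Bice2017} Theorem 3, even though Corollary \ref{main} drops it from the resulting completeness criterion. Case \eqref{n2} shows that the hypothesis $h\geq a+\delta1$ cannot be removed from \cite{Brown2014} Corollary 6.

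The second statement of Theorem \ref{yes} fails at $\aleph_2$ even for unital algebras. Indeed, in case \eqref{n1} any $b$ in $B=C(T,M_2)$ with $0\leq b\leq h$ vanishes on $E$ and so lies in $A$. Thus $h$ is a norm limit of elements of $B_+^\mon$ that does not belong to $B_+^\mon$.

Lastly, for algebras the size of the continuum the answer is governed by cardinal arithmetic.

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item\label{c1} $2^{\aleph_0}=\aleph_1$.
\item\label{c2} $A_\sa^\mon$ is norm closed for every C*-algebra $A$ of cardinality $2^{\aleph_0}$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{yes} gives \eqref{c1}$\Rightarrow$\eqref{c2}. If \eqref{c1} fails then the algebra in Theorem \ref{no} \eqref{n1} has cardinality $\aleph_2^{\aleph_0}=2^{\aleph_0}$, so \eqref{c2} fails too.
\end{proof}

\begin{thebibliography}{BvBR98}

\bibitem[AP73]{AkemannPedersen1973}
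C.~A. Akemann and G.~K. Pedersen.
Complications of semicontinuity in C*-algebra theory.
\emph{Duke Math. J.}, 40:785--795, 1973.

\bibitem[Bic16]{Bice2016}
T.~Bice.
Semicontinuity in ordered Banach spaces, 2016.
arXiv:1604.03154.

\bibitem[Bic17]{Bice2017}
T.~Bice.
Yoneda completeness.
\emph{Math. Structures Comput. Sci.}, published online 2017.
doi:10.1017/S0960129517000032, arXiv:1503.03147.

\bibitem[Bic19]{Bice2019}
T.~Bice.
Distance domains: completeness.
\emph{Topology Proc.}, 54:7--57, 2019.
arXiv:1704.01024.

\bibitem[BvBR98]{Bonsangue1998}
M.~M. Bonsangue, F.~van Breugel and J.~J.~M.~M. Rutten.
Generalized metric spaces: completion, topology, and powerdomains via the Yoneda embedding.
\emph{Theoret. Comput. Sci.}, 193:1--51, 1998.

\bibitem[Bro88]{Brown1988}
L.~G. Brown.
Semicontinuity and multipliers of C*-algebras.
\emph{Canad. J. Math.}, 40:865--988, 1988.

\bibitem[Bro14]{Brown2014}
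L.~G. Brown.
Some directed subsets of C*-algebras and semicontinuity theory, 2014.
arXiv:1404.1383.

\bibitem[Bro18]{Brown2018}
L.~G. Brown.
Semicontinuity and closed faces of C*-algebras.
\emph{Adv. Oper. Theory}, 3:17--41, 2018.
arXiv:1312.3624.

\bibitem[Iwa44]{Iwamura1944}
T.~Iwamura.
A lemma on directed sets (in Japanese).
\emph{Zenkoku Shijo Sugaku Danwakai}, 262:107--111, 1944.

\bibitem[KW11]{KostanekWaszkiewicz2011}
M.~Kostanek and P.~Waszkiewicz.
The formal ball model for $\mathcal{Q}$-categories.
\emph{Math. Structures Comput. Sci.}, 21:41--64, 2011.

\bibitem[Kur51]{Kuratowski1951}
C.~Kuratowski.
Sur une caract\'erisation des alephs.
\emph{Fund. Math.}, 38:14--17, 1951.

\bibitem[Mar76]{Markowsky1976}
G.~Markowsky.
Chain-complete posets and directed sets with applications.
\emph{Algebra Universalis}, 6:53--68, 1976.

\bibitem[RV16]{RomagueraValero2016}
S.~Romaguera and O.~Valero.
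On the structure of formal balls of the balanced quasi-metric domain of words, 2016.
arXiv:1607.05298.

\bibitem[Wag97]{Wagner1997}
K.~R. Wagner.
Liminf convergence in $\Omega$-categories.
\emph{Theoret. Comput. Sci.}, 184:61--104, 1997.

\end{thebibliography}

\end{document}
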